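\documentclass[reqno,twoside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp maximal $L^p$ regularity]{Sharp maximal $L^p$ regularity for Dirichlet problems in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $\lambda U-\mathcal L_\alpha U=F$ in a bounded open subset of a Hilbert space. The Ornstein--Uhlenbeck operators $\mathcal L_\alpha$, $0\le\alpha\le1$, share a Gaussian invariant measure with covariance eigenvalues $\lambda_k$. They range from the operator of the Malliavin calculus to the Kolmogorov operator of a linear stochastic PDE driven by white noise. For $1<p<\infty$ we prove $W^{2,p}$ estimates up to the boundary without curvature assumptions, and for balls we find the necessary and sufficient condition. If $\alpha\le1/2$, every ball has maximal $L^p$ regularity for every $p$. If $\alpha=1$, a centered ball has it if and only if $\sum_k k^{p/2-1}\lambda_k^{1/2}<\infty$. For the stochastic heat equation on an interval this means $p<2$, so that $W^{2,2}$ regularity fails. This answers a question of Da Prato and Lunardi.
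\end{abstract}

\maketitle

\section{Introduction}

Estimates for second derivatives up to the boundary are a basic part of the theory of elliptic equations. In infinite dimensions such equations are the Kolmogorov equations of stochastic evolution equations, and the Dirichlet condition describes the exit from a set. Little of the classical theory is available there: the constants produced by local charts grow with the dimension, and even a sphere may fail to have a mean curvature.

Let $X$ be an infinite dimensional separable Hilbert space, and let $\mu$ be a centered nondegenerate Gaussian measure in $X$ with covariance $Q$. For $0\le\alpha\le1$ set
$$\mathcal L_\alpha U(x)=\frac12\Tr[Q^{1-\alpha}\nabla^2U(x)]-\frac12\la x,Q^{-\alpha}\nabla U(x)\ra .$$
Thus $\mathcal L_0$ is the operator of the Malliavin calculus, and $\mathcal L_1$ is the Kolmogorov operator of $dX_t=-\frac12Q^{-1}X_t\,dt+dW_t$, with $W$ a cylindrical Wiener process. We consider the problem
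\begin{equation}\label{Dir}
\lambda U-\mathcal L_\alpha U=F\ \text{ in }\O,\qquad U=0\ \text{ on }\partial\O,
\end{equation}
with $\lambda>0$ and $F\in L^p(\O,\mu)$, $1<p<\infty$.

If $\O=X$, maximal $L^p$ regularity follows from the inequalities of Meyer \cite{Me} and their extensions \cite{Sh,CG,MN}. For Neumann problems in convex sets, $W^{2,2}$ estimates were proved in \cite{BDT,DL3}. Dirichlet problems were studied in spaces of continuous functions in \cite{DGZ,Ta}. Da Prato and Lunardi \cite{DL1} proved interior $W^{2,2}$ regularity for \eqref{Dir} when $\Tr Q^{1-\alpha}<\infty$. They asked whether the second derivatives are square integrable up to the boundary, at least for the unit ball (problem (a) in their introduction). In \cite{DL2} they treated $\alpha=0$, $p=2$ under a one-sided bound on the Gaussian mean curvature of $\partial \O$. Their condition holds for small balls and fails when the radius $r$ satisfies $r^2>\Tr Q$.

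In this paper we settle the question for all balls, all $\alpha$ and all $p$. Let $Qe_k=\lambda_ke_k$, where $\{e_k\}$ is an orthonormal basis and $\lambda_k$ decreases. After a dilation we may assume $\lambda_1\le1$. For $0<t\le1$ let $E_t$ be the orthogonal projection on the closed span of the $e_k$ with $\lambda_k^{\alpha/2}\ge t$, and set
\begin{equation}\label{q}
q(x)=\Big(\int_0^1\|Q^{1/2-\alpha}E_tx\|^p\,dt\Big)^{1/p},\qquad \kappa(t)=\big(\Tr[Q^{2-2\alpha}E_t]\big)^{1/2}.
\end{equation}
We prove (Theorem \ref{Th:balls}) that
\begin{equation}\label{main}
\text{\em maximal $L^p$ regularity holds in $B(x^0,r)$}\iff \kappa\in L^p(0,1)\ \text{ and }\ q(x^0)<\infty .
\end{equation}
If the condition fails, then already for $F\equiv1$ the solution is not in $W^{2,p}$. The radius plays no role. Here are the main particular cases.
\begin{itemize}
\item If $p(2\alpha-1)<\alpha$, in particular if $\alpha\le1/2$, the condition always holds.
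\item If $p=2$, it reads $\Tr Q^{2-3\alpha/2}<\infty$ and $x^0\in D(Q^{1/2-3\alpha/4})$.
\item If $\alpha=1$ and $x^0=0$, it reads $\sum_kk^{p/2-1}\lambda_k^{1/2}<\infty$. For the stochastic heat equation on an interval this means $p<2$.
\end{itemize}
So the answer to the question of \cite{DL1} is positive for $\alpha\le2/3$ and negative for the basic white noise equation. The positive part is proved for a class of bounded sets with Lipschitz normal, with no convexity or curvature assumption (Theorem \ref{Th:main}). This class does not contain the unbounded sets treated in \cite{DL2}.

The meaning of \eqref{main} is that the normal vector must belong, almost everywhere, to the space $Y=\{q<\infty\}$, which plays the role of a trace space. This is an infinite dimensional counterpart of the results of Maz'ya and Shaposhnikova \cite{MS} on boundaries of class $W^{2-1/p,p}$. The new feature is that the sphere is analytic, and its roughness is created by the operator.

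The proof has three steps. The scheme of the first two is that of \cite{DL2}.

\medskip
{\em Step 1.} We prove dimension free estimates for finite dimensional sections of \eqref{Dir}.

\medskip
{\em Step 2.} We pass to the limit along the cylindrical approximations.

\medskip
{\em Step 3.} We show that $W^{2,p}$ regularity forces the normal to lie in $Y$.

\medskip
Step 1 is the main one. The integral identity used in \cite{DL2} is confined to $p=2$, and it contains the mean curvature, which for $\alpha=1$ is a divergent series. We never use the curvature. Instead, we attach to each point a frequency $\Lambda(x)$, and we split the normal into the modes below and above that frequency. The low modes give an almost normal vector field with derivatives of size $\Lambda$. Reflecting along its flow reduces the estimate to Meyer's inequalities, up to terms of lower order. These terms carry the unbounded weight $\Lambda$, but the drift controls them. The high modes are removed by a correction, and only this correction requires $\kappa\in L^p$. Reflection, weighted energy estimates of Agmon type, and the lifting of a trace frequency by frequency are classical devices. The work lies in choosing $\Lambda$ so that all three are uniform in the dimension.

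The last section contains examples.

\section{Notation and preliminaries}

\subsection{Sobolev spaces}
We write $x_k=\la x,e_k\ra$, and $P_n$ is the projection on the span of $e_1,\dots,e_n$. The Cameron--Martin space is $H=Q^{1/2}(X)$, and $\nabla$ is the gradient in $X$. Set
$$A=Q^{-\alpha},\quad a_k=\lambda_k^{-\alpha}\ge1,\quad B=Q^{(1-\alpha)/2},\quad y_k=\lambda_k^{-(1-\alpha)/2}x_k,\quad D_k=\partial/\partial y_k .$$
Then $x=By$, $D=B\nabla$, and
$$L:=2\mathcal L_\alpha=\sum_k(D_k^2-a_ky_kD_k).$$
Renaming $\lambda$ and $F$, we replace $\mathcal L_\alpha$ by $L$ in \eqref{Dir}. We denote by $\|\cdot\|$ the norm of $X$ or an operator norm, and by $|\cdot|$ the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix in the variables $y$. Note that $\|x\|\le|y|$. All $L^p$ norms refer to $\mu$ or its marginals, unless another measure is indicated, and $p'=p/(p-1)$.

$W^{1,p}(X)$ is the closure of the smooth cylindrical functions in the norm $\|U\|_p+\|DU\|_p$. For an open set $\O$, the space $W^{1,2}_0(\O)$ consists of the elements of $W^{1,2}(X)$ that vanish a.e.\ outside $\O$. The weak solution of \eqref{Dir} is the function $U\in W^{1,2}_0(\O)$ such that
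\begin{equation}\label{weak}
\int(\lambda U\Phi+\la DU,D\Phi\ra)\,d\mu=\int_\O F\Phi\,d\mu,\qquad\Phi\in W^{1,2}_0(\O).
\end{equation}
The form is Markovian, so $F\mapsto\lambda U$ extends from $L^\infty$ to a contraction in $L^p(\O)$. This defines the solution for $F\in L^p(\O)$.

We write $D_kU=V$ in $\O$ if $\int V\Phi\,d\mu=\int U(a_ky_k\Phi-D_k\Phi)\,d\mu$ for every bounded Lipschitz function $\Phi$ with support in $\O$. Such derivatives can be computed on almost every finite dimensional slice parallel to the coordinate axes. The space $W^{2,p}(\O)$ consists of the functions with $U$, $|DU|$, $|D^2U|\in L^p(\O)$. We say that {\em maximal $L^p$ regularity} holds in $\O$ if for every $\lambda>0$ there is $C$ such that the solution belongs to $W^{2,p}(\O)$ and
\begin{equation}\label{maxreg}
\|U\|_{L^p(\O)}+\|D^2U\|_{L^p(\O)}+\|A^{1/2}DU\|_{L^p(\O)}\le C\|F\|_{L^p(\O)},\qquad F\in L^p(\O).
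\end{equation}
The left hand side is the norm that describes the domain of $L$ in the whole space.

We fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ in $[0,1/2]$ and to $0$ in $[1,\infty)$.

\subsection{The open set}

\begin{Hypothesis}\label{Hyp}
The set $\O=\{G<0\}$ is nonempty and bounded. The function $G$ is of class $C^1$ in $X$ and of class $C^2$ in each $P_nX$, and $\inf_{\{G=0\}}\|\nabla G\|>0$. There are $K\geq 1$ and $b\in X$ such that $\nabla G$ is $K$-Lipschitz and
\begin{equation}\label{growth}
\|Q^{-1/2}(\nabla G(x)-b)\|\le K(1+\|Q^{-1/2}x\|),\qquad x\in H.
\end{equation}
\end{Hypothesis}

Every ball satisfies it, with $G(x)=\|x-x^0\|^2-r^2$ and $b=-2x^0$.

We need cutoff functions with compact support, which are standard in the theory of Dirichlet forms \cite{MR}. Choose $w_k\uparrow\infty$ with $\sum w_k^2\lambda_k<\infty$, and set $\chi_j(x)=\chi(j^{-1}\sum w_kx_k^2)$. Each $\chi_j$ vanishes outside a compact set, and $\chi_j\to1$ in $W^{1,r}(X)$ for every $r<\infty$.

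\begin{Lemma}\label{Le:dense}
Under Hypothesis \ref{Hyp}, $\mu(\partial\O)=0$, and the bounded elements of $W^{1,2}(X)$ that vanish outside a compact subset of $\O$ are dense in $W^{1,2}_0(\O)$.
\end{Lemma}
\begin{proof}
Each point of $\partial\O=\{G=0\}$ has a neighborhood where some $\partial G/\partial x_k$ has constant sign and is bounded away from $0$. Countably many such neighborhoods cover $\partial\O$, so Fubini's theorem gives the first statement.

Let $\Phi\in W^{1,2}_0(\O)$. By truncation and multiplication by $\chi_j$, we may assume that $\Phi$ is bounded and vanishes outside a compact subset of $\overline\O$. By a finite Lipschitz partition of unity, we may assume that this compact set lies either in $\O$ or in one of the above neighborhoods. In the second case a small translation along $\pm e_k$ moves it into $\O$, and the translates converge to $\Phi$ in $W^{1,2}(X)$.
\end{proof}

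\subsection{Vector fields in the whole space}
We identify $P_nX$ with $\R^n$ through the variables $y$. For a vector field $V$ we set $(DV)_{jk}=D_kV_j$ and
$$\dv V=\Tr DV-\la Ay,V\ra,\qquad dV=DV-(DV)^*,\qquad [V]_p=\|DV\|_p+\|A^{1/2}V\|_p .$$
We use the following form of Meyer's inequalities (\cite{Sh,CG}; it is the self-adjoint case of \cite[Thm.~2.1]{MN}). For $1<p<\infty$ there is $c\ge1$ such that every cylindrical polynomial $f$ on $X$ satisfies
\begin{equation}\label{Meyer}
c^{-1}\|Df\|_p\le\|(-L)^{1/2}f\|_p\le c\|Df\|_p .
\end{equation}
The same holds on $X\times X$, with covariance $Q\oplus Q$.

\begin{Lemma}\label{Le:whole}
There is $C_0$, independent of $n$, such that for $V\in W^{1,p}(\R^n,\mu;\R^n)$
\begin{equation}\label{whole}
\|\dv V\|_p\le C_0[V]_p,\qquad [V]_p\le C_0(\|\dv V\|_p+\|dV\|_p).
\end{equation}
The same holds with any finite set of coordinates in place of the first $n$.
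\end{Lemma}
\begin{proof}
By density, we may take polynomial fields. The operator $\mathsf M=A-L$ is symmetric and positive on the fields of degree at most $m$, for each $m$. Set $V^\sharp(y,\eta)=\sum\sqrt{a_k}\,\eta_kV_k(y)$, where $\eta$ is an independent copy of $y$. Then $-LV^\sharp=(\mathsf MV)^\sharp$. By the equivalence of Gaussian moments, $\|V^\sharp\|_p\simeq\|V\|_p$ and $\|DV^\sharp\|_p\simeq[V]_p$. Hence \eqref{Meyer} gives $[V]_p\simeq\|\mathsf M^{1/2}V\|_p$, and likewise for $p'$.

For a polynomial $w$ we have $\mathsf MDw=-DLw$, so that $\|\mathsf M^{1/2}Dw\|_{p'}=\|D(-L)^{1/2}w\|_{p'}\simeq\|Lw\|_{p'}$. Therefore
$$\int\dv V\,Lw\,d\mu=\int\la\mathsf M^{1/2}V,\mathsf M^{1/2}Dw\ra\,d\mu\le C_0[V]_p\|Lw\|_{p'} .$$
Since $\dv V$ has mean zero and $Lw$ is an arbitrary polynomial with mean zero, the first inequality follows. Next, integration by parts gives
$$\int\la\mathsf M^{1/2}V,\mathsf M^{1/2}W\ra\,d\mu=\int\Big(\dv V\dv W+\frac12\Tr[dV(dW)^*]\Big)d\mu .$$
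By the first inequality for $p'$, this is at most $C_0(\|\dv V\|_p+\|dV\|_p)\|\mathsf M^{1/2}W\|_{p'}$. Since $\mathsf M^{1/2}W$ is an arbitrary polynomial field, the second inequality follows.
\end{proof}

\section{Finite-dimensional estimates}

In this section we assume Hypothesis \ref{Hyp} and
\begin{equation}\label{cond}
\kappa\in L^p(0,1),\qquad q(\nabla G(x))\le K(1+q(x))\quad\text{for }x\in\partial\O .
\end{equation}
Let $G_n$ be the restriction of $G$ to $P_nX=\R^n$, and let $O_n=\{G_n<0\}$. We consider the weak solution $u\in H^1_0(O_n)$ of
\begin{equation}\label{Dirn}
\lambda u-Lu=f\quad\text{in }O_n,\qquad f\in L^\infty(O_n).
\end{equation}
It is bounded, and $\lambda\|u\|_p\le\|f\|_p$.

We use two small parameters $\delta,\eps\in(0,1/2]$; first $\delta$ will be chosen, and then $\eps$. Constants denoted by $C_0$ depend only on $p,Q,\alpha$. Constants denoted by $C$ may also depend on $G,\lambda,\delta,\eps$. No constant depends on $n$, on $f$, or on the level $\ell$ introduced below. We set
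$$\theta=\frac{1-\alpha}{1+\alpha},\qquad \beta=\begin{cases}0,&\alpha\le1/2,\\ 2-1/\alpha,&\alpha>1/2.\end{cases}$$
Then $\theta+\beta\le1$, with strict inequality if $1/2<\alpha<1$, and
\begin{equation}\label{beta}
\|Q^{1/2-\alpha}E_t\|\le t^{-\beta},\qquad\kappa(t)\le t^{-\beta}\sqrt{\Tr Q}.
\end{equation}
In particular, if $p\beta<1$ then \eqref{cond} holds automatically, after enlarging $K$.

\subsection{The frequency of a point}
For $x\in X$ let $s=s(x)\in(0,\eps^4]$ be the unique solution of
\begin{equation}\label{s}
\la e^{-Q/s}x,x\ra+\sqrt s=\eps^2,\qquad\text{and set}\quad\Lambda=s^{-(1+\alpha)/2}\ge1 .
\end{equation}
The left hand side of the equation increases from $0$, with derivative at least $1/(2\sqrt s)$. So $s$ is continuous in $X$ and smooth in $\R^n$. Since $\tau^\gamma e^{-\tau}\le1$ for $\tau\geq 0$ and $0\le\gamma\le2$, we have $|Be^{-Q/s}x|\le\eps s^{(1-\alpha)/2}$. Differentiating \eqref{s} we get
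\begin{equation}\label{slow}
|D\log\Lambda|\le|D\log s|\le4\eps\sqrt s\,\Lambda\le\Lambda .
\end{equation}
In particular $1/\Lambda$ is $1$-Lipschitz in $\R^n$.

\begin{Proposition}\label{Pr:weight}
The solution of \eqref{Dirn} satisfies $\|\Lambda^2u\|_p\le C\|f\|_p$. If $p\le2$, it also satisfies $\|\Lambda Du\|_p\le C\|f\|_p$.
\end{Proposition}
\begin{proof}
Let $V=Qe^{-Q/s}y$. By \eqref{s},
$$|V|^2=\sum_k\lambda_k^{1+\alpha}e^{-2\lambda_k/s}x_k^2\le\Lambda^{-2},$$
and similarly $|s\partial_sV|\le3/\Lambda$. Moreover
$$\dv V=\sum_{k\le n}\lambda_ke^{-\lambda_k/s}-(\eps^2-\sqrt s)+\la s\partial_sV,D\log s\ra .$$
Using \eqref{slow} we obtain
$$\dv(\Lambda^{2p}V)\le\Lambda^{2p}\big(-\eps^2+\Tr[Qe^{-Q/s}]+C\sqrt s\big)\le-\frac{\eps^2}2\Lambda^{2p}+C,$$
because $\Tr[Qe^{-Q/s}]\to0$ as $s\to0$. Set
$$I=\int\Lambda^{2p}|u|^p\,d\mu,\qquad J=\int_{\{u\ne0\}}\Lambda^{2p-2}|u|^{p-2}|Du|^2\,d\mu .$$
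Multiplying by $|u|^p$ and integrating by parts, we find $\frac12\eps^2I\le p\sqrt{IJ}+C\|u\|_p^p$.

Now we test the equation with $\Lambda^{2p-2}|u|^{p-2}u$. If $p<2$ we first replace $|u|^{p-2}$ by $(u^2+\tau)^{p/2-1}$ and let $\tau\to0$. By \eqref{slow},
$$(p-1)J\le\|f\|_pI^{1/p'}+C\int\sqrt s\,\Lambda^{2p-1}|u|^{p-1}|Du|\,d\mu .$$
The right hand side is finite, since $\Lambda$ is bounded in $O_n$, so $J<\infty$. For every $\eta>0$ we have $s\Lambda^{2p}\le\eta\Lambda^{2p}+C_\eta$. The Cauchy--Schwarz inequality therefore gives
$$I\le C(J+\|u\|_p^p),\qquad J\le C\|f\|_pI^{1/p'}+C\eta I+C_\eta\|u\|_p^p .$$
Taking $\eta$ small we get $I+J\le C\|f\|_p^p$. If $p\le2$, H\"older's inequality gives $\|\Lambda Du\|_p^p\le J^{p/2}I^{1-p/2}$.
\end{proof}

\subsection{Reflection across the boundary}
Fix $d_0,m>0$ such that $\|\nabla G\|\ge m$ in the bounded set $\mathcal N=\{x:\operatorname{dist}(x,\partial\O)<d_0\}$. Set
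$$s'=\eps^2s,\qquad S=e^{-Q/s'},\qquad \mathcal G_n=\{x\in\mathcal N\cap P_nX:\ s'(x)>\lambda_{n+1}\}.$$

\begin{Lemma}\label{Le:T}
For each $\delta$ we can choose $\eps$ and $M\ge1$, independent of $n$, such that in $\mathcal G_n$ the fields
$$\nu=\frac{DG_n}{|DG_n|},\qquad T=\frac{(I-S)\nu}{|(I-S)\nu|}$$
are well defined, of class $C^1$, and satisfy
\begin{gather}
|DG_n|^{-1}\le C\Lambda^\theta,\qquad|S\nu|\le\delta,\qquad|T-\nu|\le2\delta,\label{T1}\\
|DT|+|A^{1/2}T|+|\dv T|+\|D\nu\|\le M\Lambda .\label{T2}
\end{gather}
\end{Lemma}
\begin{proof}
Let $x\in\mathcal G_n$ and $\bar x=x-e^{-Q/s}x$. Then $\|x-\bar x\|\le\eps$ and $\|Q^{-1/2}\bar x\|\le s^{-1/2}\|x\|$. Since $\|S^{1/2}Q^{1/2}\|\le\eps\sqrt s$, assumption \eqref{growth} at $\bar x$ gives
$$\|S^{1/2}\nabla G(x)\|\le K\eps+\|e^{-Q/(2\eps^6)}b\|+K\eps\big(1+\sup_{\mathcal N}\|x\|\big)=:\varpi(\eps),$$
and $\varpi(\eps)\to0$ as $\eps\to0$. It follows that $|SDG_n|\le(s')^{(1-\alpha)/2}\varpi$. All indices with $\lambda_k\ge s'$ satisfy $k\le n$, so that
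$$|DG_n|^2\ge(s')^{1-\alpha}\sum_{\lambda_k\ge s'}\la\nabla G,e_k\ra^2\ge(s')^{1-\alpha}(m^2-e\varpi^2).$$
Since $\Lambda^\theta=s^{-(1-\alpha)/2}$, \eqref{T1} holds for small $\eps$. Also $\|D\nu\|\le K/|DG_n|\le C\Lambda$.

Let $T_0=(I-S)DG_n$, so that $T=T_0/|T_0|$ and $|T_0|\ge|DG_n|/2$. We have
$$DT_0=(I-S)B\,\nabla^2G_n\,B-(s\partial_sS)DG_n\otimes D\log s .$$
From $1-e^{-\tau}\le\tau^\alpha$ we get $\|A(I-S)\|\le Cs^{-\alpha}$ and $\Tr[(I-S)B^2]\le Cs^{-\alpha}$. Moreover $\la Ay,T_0\ra=\la x,A(I-S)\nabla G\ra$. With \eqref{slow}, these facts yield
$$|DT_0|+|\Tr DT_0|+|\la Ay,T_0\ra|+|A^{1/2}T_0|\le Cs^{-\alpha}+C\Lambda|T_0| .$$
We divide by $|T_0|$ and use $s^{-\alpha}\Lambda^\theta=\Lambda$. This gives \eqref{T2}.
\end{proof}

Fix a level $\ell\ge1$, and let $n$ be so large that
\begin{equation}\label{nlarge}
\lambda_{n+1}<\eps^2(8\ell)^{-2/(1+\alpha)} .
\end{equation}
Then $\Sigma=\{z\in\R^n:G_n(z)=0,\ \Lambda(z)<4\ell\}$ is a $C^2$ hypersurface. For $z\in\Sigma$ set $h(z)=h_0/\Lambda(z)$, where $h_0=\min\{\delta/(2M),d_0/2\}$. In the ball $\{|y-z|\le h(z)\}$ the ratio $\Lambda(y)/\Lambda(z)$ lies in $[1/2,2]$, so this ball is contained in $\mathcal G_n$. Hence the flow $\Psi_t(z)$ of $T$ is defined for $|t|<h(z)$, and by \eqref{T2}
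\begin{equation}\label{orbit}
\int_{-h(z)}^{h(z)}\big(|DT|+|A^{1/2}T|+|\dv T|\big)(\Psi_tz)\,dt\le2\delta .
\end{equation}
The function $G_n$ increases strictly along the orbits. Therefore $(t,z)\mapsto\Psi_t(z)$ is a $C^1$ diffeomorphism from $\{z\in\Sigma,\ |t|<h(z)\}$ onto an open set $\mathcal U$, and $\mathcal U\cap O_n=\{t<0\}$. We use $t,z$ as coordinates in $\mathcal U$.

From now on $\delta$ is smaller than a suitable absolute constant. By Liouville's formula and \eqref{orbit}, there is a measure $\rho$ on $\Sigma$ such that
\begin{equation}\label{measure}
\tfrac12\,dt\,d\rho(z)\le d\mu\le2\,dt\,d\rho(z)\quad\text{in }\mathcal U .
\end{equation}
Define the reflection $\sigma(t,z)=(-t,z)$, and set $R=I-2T\otimes T$. We claim that
\begin{equation}\label{sigma}
|D\sigma(y)-R(\sigma y)|+|A^{1/2}(\sigma y-y)|\le C_0\delta,\qquad|Dt|\le2 .
\end{equation}
Indeed, by \eqref{orbit} and Gronwall's lemma, along each orbit segment $|D\Psi_\tau-I|\le C_0\delta$, and $T$ varies by at most $2\delta$. Differentiating $G_n(\Psi_{-t(y)}y)=0$ we get $Dt=(D\Psi_{-t})^*\nu(z)/\la T(z),\nu(z)\ra$, so that $|Dt-T|\le C_0\delta$. Now \eqref{sigma} follows from $D\sigma=D\Psi_{-2t}-2T(\sigma y)\otimes Dt$ and \eqref{orbit}.

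We call a function or a field {\em admissible} if it belongs to $W^{1,p}(O_n)$ and vanishes outside a compact subset of $\mathcal U$. Its norms are taken over $O_n$. By \eqref{measure} and \eqref{sigma}, its even extension through $\sigma$ belongs to $W^{1,p}(\R^n)$, and all the norms that we use increase at most by a factor $C_0$. In particular, \eqref{whole} gives
\begin{equation}\label{div}
\|\dv V\|_p\le C_0[V]_p\qquad\text{for admissible }V .
\end{equation}

\begin{Lemma}\label{Le:reflect}
If $\delta$ is small enough, depending only on $p,Q,\alpha$, then every admissible field $V$ whose trace on $\Sigma$ is parallel to $T$ satisfies
$$[V]_p\le C_0(\|\dv V\|_p+\|dV\|_p)+C\|\Lambda V\|_p .$$
\end{Lemma}
\begin{proof}
The field $V^*=-RV=-V+2\la V,T\ra T$ has the same trace as $V$. So the field $\widetilde V$, equal to $V$ in $O_n$, to $V^*\circ\sigma$ in $\mathcal U\setminus O_n$, and to $0$ elsewhere, belongs to $W^{1,p}(\R^n)$. By \eqref{T2}, up to errors bounded by $C\Lambda|V|$,
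$$DV^*=-R\,DV,\qquad\dv V^*=-\dv V+2\la DV\,T,T\ra,\qquad A^{1/2}V^*=-A^{1/2}V .$$
At a point $y\in\mathcal U\setminus \overline{O_n}$ we have, with $V^*$ and its derivatives evaluated at $\sigma y$,
$$D\widetilde V=DV^*D\sigma,\qquad\dv\widetilde V=\dv V^*+\Tr[DV^*(D\sigma-I)]+\la A(\sigma y-y),V^*\ra .$$
We use \eqref{sigma} and the identity $\Tr[-R\,DV(R-I)]=-2\la DV\,T,T\ra$. The two terms containing $\la DV\,T,T\ra$ cancel, and we obtain
$$d\widetilde V=-(R\,dV\,R)\circ\sigma,\qquad\dv\widetilde V=-(\dv V)\circ\sigma,$$
up to errors bounded by the value at $\sigma y$ of $C_0\delta(|DV|+|A^{1/2}V|)+C\Lambda|V|$. Applying \eqref{whole} to $\widetilde V$ and using \eqref{measure} we get
$$[V]_p\le C_0(\|\dv V\|_p+\|dV\|_p+\delta[V]_p)+C\|\Lambda V\|_p ,$$
and the statement follows.
\end{proof}

\subsection{Maximal Sobolev regularity}
The gradient of $u$ is parallel to $\nu$ at the boundary, not to $T$. The next proposition corrects the difference. It is the only place where \eqref{cond} is used.

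\begin{Proposition}\label{Pr:correct}
Let $\omega$ be an admissible field whose trace is parallel to $\nu$. There is an admissible field $W$ such that the trace of $\omega-W$ is parallel to $T$, $|W|\le|\omega|$, and
$$[W]_p\le C_0\delta[\omega]_p+C\|\Lambda\omega\|_p .$$
\end{Proposition}
\begin{proof}
In $\mathcal U\cap O_n$ set
$$g=\frac{\la\omega,T\ra}{\la\nu,T\ra},\qquad N=\chi(|t|A^{1/2})S\nu,\qquad W=gN .$$
On $\Sigma$ we have $\omega=g\nu$, so $\omega-W=g(I-S)\nu$ is parallel to $T$. Moreover $|N|\le\delta$, $|g|\le2|\omega|$, and $|Dg|\le2|D\omega|+C\Lambda|\omega|$. Thus it is enough to prove that $\mathcal K=|DN|+|A^{1/2}N|$ satisfies
\begin{equation}\label{mult}
\|\mathcal Kg\|_p\le\delta\|Dg\|_p+C\|\Lambda g\|_p .
\end{equation}

\medskip
\noindent{\em First step: reduction to the boundary.}
The operators $\chi(|t|A^{1/2})$ and $\chi'(|t|A^{1/2})$ vanish on the kernel of $E_{|t|}$. Differentiating $N$ and using \eqref{slow}, \eqref{T1} and \eqref{sigma}, we find
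$$\mathcal K\le C\Lambda+C\Lambda^\theta\big(|E_{|t|}D^2G_n|+\|Q^{1/2-\alpha}E_{|t|}\nabla G\|\big).$$
Since $(\lambda_j\lambda_k)^{1-\alpha}\le\lambda_{\min\{j,k\}}^{2-2\alpha}$ and each row of $\nabla^2G_n$ has norm at most $K$, we have $|E_{|t|}D^2G_n|^2\le2K^2\kappa(|t|)^2$. The value of $\nabla G$ at $\Psi_tz$ differs from $\nabla G(z)$ by at most $K|t|$. By \eqref{beta} we may therefore replace $\nabla G$ by $\nabla G(z)$, at the cost of an additive constant.

Let $g^*(z)$ be the supremum of $|g(\Psi_tz)|$ for $-h(z)<t<0$. By \eqref{measure},
\begin{equation}\label{Gamma}
\|\mathcal Kg\|_p\le C\|\Lambda g\|_p+C\|\Gamma g^*\|_{L^p(\rho)},
\end{equation}
where
$$\Gamma(z)=\Lambda(z)^\theta\Big(\int_0^{h(z)}\big(\kappa(\tau)+\|Q^{1/2-\alpha}E_\tau\nabla G(z)\|\big)^p\,d\tau\Big)^{1/p}.$$
Since $g$ vanishes near $t=-h(z)$, we have $g^*(z)^p\le p\int_{-h(z)}^0|g|^{p-1}|Dg|\,dt$ for $\rho$-a.e.\ $z$. Consequently, if $k_1,k_2\ge0$ are Borel functions such that $k_1(z)\le k_2(\Psi_tz)$ for $-h(z)<t<0$, then
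\begin{equation}\label{trace}
\|k_1^{1/p'}g^*\|_{L^p(\rho)}\le C_0\|k_2g\|_p^{1/p'}\|Dg\|_p^{1/p}.
\end{equation}
If $p\beta<1$, \eqref{beta} gives $\Gamma\le C\Lambda^{\theta+\beta-1/p}\le C\Lambda^{1/p'}$. Then \eqref{mult} follows from \eqref{Gamma}, from \eqref{trace} with $k_1=\Lambda$, $k_2=2\Lambda$, and from Young's inequality.

From now on $p\beta\ge1$. Then $\alpha>1/2$ and $1-\theta-1/p>0$. By \eqref{cond},
\begin{equation}\label{Gammaq}
\Gamma(z)\le C\Lambda(z)^\theta(1+q(z)).
\end{equation}

\medskip
\noindent{\em Second step: dyadic blocks.}
For $i\ge0$ let $\Delta_i$ be the projection on the span of the $e_k$ with $2^i\le\sqrt{a_k}<2^{i+1}$, and let $n_i$ be its rank. Set
$$\zeta_i=|A^{1/2}\Delta_iy|=\|Q^{-1/2}\Delta_ix\|,\qquad r_i=2\sqrt{n_i}+2^{i/(2p)},$$
$$Z_i=(\zeta_i-r_i)_+,\qquad Z_i^0=(\zeta_i-r_i-1)_+ .$$
Thus $Z_i$ measures the excess of a block over its typical size. We claim that
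\begin{equation}\label{Hardy}
\|Z_ig\|_p\le C_0\,2^{-i/(2p)}(\|g\|_p+\|Dg\|_p).
\end{equation}
The field $V=\zeta_i^{-2}Z_i^p\Delta_iy$ satisfies $|V|\le2^{-i}Z_i^{p-1}$. Since $\dv(\Delta_iy)\le n_i-\zeta_i^2$ and $\la\Delta_iy,D\zeta_i\ra=\zeta_i$, it also satisfies
$$\dv V\le-\tfrac34Z_i^p+p\,2^{-i/(2p)}Z_i^{p-1}.$$
We multiply by $|\widetilde g|^p$, where $\widetilde g$ is the even extension of $g$, and integrate by parts over $\R^n$. H\"older's inequality gives \eqref{Hardy}.

On the $i$-th block, $\lambda_k^{1-\alpha}$ lies between $c_i/4$ and $c_i$, where $c_i=4^{-i(1-\beta)}$. For $z\in\Sigma$ we write $\Delta_iz=z_i'+z_i''$, with two parallel vectors such that $\zeta_i(z_i')\le r_i+1$ and $\zeta_i(z_i'')=Z_i^0(z)$. The operator $E_\tau$ vanishes on the block if $2^i\tau>1$. Hence $q(z_i'')\le2^{-i/p}c_iZ_i^0(z)$, and
$$\Big\|Q^{1/2-\alpha}E_\tau\sum_iz_i'\Big\|^2\le\sum_{2^i\tau\le1}c_i^2(r_i+1)^2\le C\kappa(\tau/2)^2+C\tau^{-1/p}.$$
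Since $\kappa\in L^p(0,1)$, we obtain
\begin{equation}\label{qz}
q(z)\le C+\sum_i2^{-i/p}c_iZ_i^0(z).
\end{equation}
Since $\O$ is bounded, we also have $c_iZ_i^0(z)\le Cc_i2^{i/\alpha}=C2^{i\beta}\le C2^{i(1-\theta)}$.

\medskip
\noindent{\em Third step: conclusion.}
Fix $j\in\mathbb N$, and insert \eqref{qz} in \eqref{Gammaq}. The constant and the terms with $2^i\le2^j\Lambda(z)$ contribute at most
$$C\Lambda^\theta\sum_{2^i\le2^j\Lambda}2^{i(1-\theta-1/p)}\le C_j\Lambda^{1/p'} .$$
For the other terms we have $i>j$ and $\Lambda^\theta\le2^{i\theta}$. Hence $\Lambda^\theta c_i\le1$ and $\Lambda^\theta c_iZ_i^0\le C2^i$, so that $(\Lambda^\theta2^{-i/p}c_iZ_i^0)^p\le C(Z_i^0)^{p-1}$. Therefore
$$\Gamma\le C_j\Lambda^{1/p'}+C\sum_{i>j}(Z_i^0)^{1/p'},$$
with $C$ independent of $j$. By \eqref{orbit}, $|A^{1/2}(\Psi_tz-z)|\le1$, so $Z_i^0(z)\le Z_i(\Psi_tz)$. Now \eqref{trace} and \eqref{Hardy} give
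$$\|\Gamma g^*\|_{L^p(\rho)}\le C_j\|\Lambda g\|_p^{1/p'}\|Dg\|_p^{1/p}+C\,2^{-j/(2pp')}(\|g\|_p+\|Dg\|_p).$$
We take $j$ large and apply Young's inequality. With \eqref{Gamma}, this proves \eqref{mult}.
\end{proof}

\begin{Theorem}\label{Th:finite}
Assume Hypothesis \ref{Hyp} and \eqref{cond}. There are $\eps$ and $C$ such that, whenever $\ell\geq 1$ and $n$ satisfy \eqref{nlarge}, the solution of \eqref{Dirn} satisfies
$$\|\psi^2D^2u\|_p+\|\psi^2A^{1/2}Du\|_p\le C\|f\|_p,\qquad\text{where }\psi=\chi(\Lambda/\ell).$$
\end{Theorem}
\begin{proof}
Let $\omega$ be admissible, with trace parallel to $\nu$. We apply Lemma \ref{Le:reflect} to $\omega-W$ and \eqref{div} to $W$. By Proposition \ref{Pr:correct},
$$[\omega]_p\le C_0(\|\dv\omega\|_p+\|d\omega\|_p+\delta[\omega]_p)+C\|\Lambda\omega\|_p .$$
We now fix $\delta$ so that $C_0\delta\le1/2$, and then $\eps$ according to Lemma \ref{Le:T}. We obtain
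\begin{equation}\label{Gaffney}
[\omega]_p\le C(\|\dv\omega\|_p+\|d\omega\|_p+\|\Lambda\omega\|_p).
\end{equation}

By classical local regularity \cite[Ch.~9]{GT}, $u$ is of class $W^{2,r}$, for every $r<\infty$, near each point of $O_n\cup\Sigma$. So $\omega=\psi^2Du$ belongs to $W^{1,p}(O_n)$, and its trace is parallel to $\nu$. Let $\xi=\chi(4|t|\Lambda/h_0)$ in $\mathcal U$ and $\xi=0$ elsewhere. Where $\xi\omega\ne0$ we have $|t|\le h(z)/2$ and $\Lambda(z)\le2\ell$, so $\xi\omega$ is admissible. The field $(1-\xi)\omega$ vanishes near $\partial O_n$, so \eqref{whole} applies to its null extension. Since $|D\xi|\le C\Lambda$ in $\mathcal U$, estimate \eqref{Gaffney} holds for $\omega$ as well.

We have $|D\psi|\le C\Lambda$, $d(Du)=0$, and $\|Lu\|_p\le2\|f\|_p$. Therefore
\begin{equation}\label{last}
\|\psi^2D^2u\|_p+\|\psi^2A^{1/2}Du\|_p\le C(\|f\|_p+\mathsf N),\qquad\mathsf N:=\|\Lambda\psi Du\|_p .
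\end{equation}
If $p\le2$, Proposition \ref{Pr:weight} ends the proof. If $p>2$, we integrate by parts and use $|D(\Lambda\psi)|\le C\Lambda^2$:
\begin{align*}
\mathsf N^p&=-\int u\,\dv\big(\Lambda^p\psi^p|Du|^{p-2}Du\big)\,d\mu\\
&\le C\|\Lambda^2u\|_p\Big(\mathsf N^{p-2}\big(\|Lu\|_p+\|\psi^2D^2u\|_p\big)+\mathsf N^{p-1}\Big).
\end{align*}
By Proposition \ref{Pr:weight}, $\mathsf N^2\le C\|f\|_p(\|f\|_p+\|\psi^2D^2u\|_p)$. We insert this in \eqref{last} and use Young's inequality.
\end{proof}

\section{Approximation by cylindrical functions}

\begin{Theorem}\label{Th:main}
Let $0\le\alpha\le1$ and $1<p<\infty$, and let $\O$ satisfy Hypothesis \ref{Hyp}. If \eqref{cond} holds, then maximal $L^p$ regularity holds in $\O$. Condition \eqref{cond} is not needed if $p(2\alpha-1)<\alpha$.
\end{Theorem}
\begin{proof}
The last statement follows from \eqref{beta}. Since weak derivatives are closed operators, it is enough to prove \eqref{maxreg} for bounded $F$, which we extend by $0$ outside $\O$. Let $\E_n$ be the conditional expectation with respect to the first $n$ variables. Let $u_n$ solve \eqref{Dirn} with $f=\E_nF$, and let $U_n=\widetilde u_n\circ P_n$, where $\widetilde u_n$ is the null extension of $u_n$. Choose $\ell_n\to\infty$ such that $\ell_n$ and $n$ satisfy \eqref{nlarge} for large $n$, and set
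$$\Omega_n=\{x\in X:\ G(P_nx)<0,\ \Lambda(P_nx)<\ell_n/2\}.$$
By Theorem \ref{Th:finite},
\begin{equation}\label{bound}
\|D^2U_n\|_{L^p(\Omega_n)}+\|A^{1/2}DU_n\|_{L^p(\Omega_n)}\le C\|F\|_p .
\end{equation}
The functions $G$ and $\Lambda$ are continuous, and $P_n\to I$ uniformly on compact sets. So every compact subset of $\O$ lies in $\Omega_n$ for large $n$.

The sequence $(U_n)$ is bounded in $W^{1,2}(X)$, and a subsequence converges weakly to some $U$. If $G(x)>0$, then $U_n(x)=0$ for large $n$. Since $\mu(\partial\O)=0$, we get $U\in W^{1,2}_0(\O)$. Let $\Phi\in W^{1,2}(X)$ vanish outside a compact subset of $\O$. For large $n$ the function $\E_n\Phi$ has compact support in $O_n$. Using it as a test function we get
$$\int(\lambda U_n\Phi+\la DU_n,D\Phi\ra)\,d\mu=\int(\E_nF)\,\Phi\,d\mu .$$
We let $n\to\infty$. By Lemma \ref{Le:dense}, $U$ is the weak solution of \eqref{Dir}.

By \eqref{bound}, along a further subsequence $1_{\Omega_n}D^2U_n$ and $1_{\Omega_n}A^{1/2}DU_n$ converge weakly in $L^p$, with values in the Hilbert--Schmidt matrices and in $\ell^2$ respectively. The limits have norm at most $C\|F\|_p$. The second limit equals $A^{1/2}DU$ in $\O$. To identify the first, let $\Phi$ be a bounded Lipschitz function with support in $\O$. For fixed $h,k,j$ and large $n$,
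$$\int D_hD_kU_n\,\chi_j\Phi\,d\mu=\int D_kU_n\big(a_hy_h\chi_j\Phi-D_h(\chi_j\Phi)\big)\,d\mu .$$
Letting $n\to\infty$ and then $j\to\infty$, we see that the first limit is $D^2U$ in $\O$.
\end{proof}

\section{Necessary conditions}

Recall that $Y=\{x\in X:q(x)<\infty\}$. It is a Borel linear subspace that contains every $e_k$. For an index $j$ we write $x'=x-x_je_j$, and we denote by $\mu'$ the law of $x'$. A prime on a vector or on a differential operator means that the $j$-th component is omitted.

\begin{Proposition}\label{Pr:nec}
Let Hypothesis \ref{Hyp} hold. Assume that for some $\lambda>0$ the solution $U$ of \eqref{Dir} with $F\equiv1$ belongs to $W^{2,p}(\O)$. Then there are an index $j$ and a set of points $x'$ of positive $\mu'$-measure such that each of the lines $x'+\R e_j$ contains a point $z\in\partial\O$ with $\nabla G(z)\in Y$.
\end{Proposition}
\begin{proof}
Near a given boundary point some derivative $D_jG$ is bounded away from $0$. Changing the sign of $e_j$ if necessary, we have $\O=\{y_j<\varphi(x')\}$ there. The function $\varphi$ is Lipschitz and $C^1$, and $D'\varphi=-D'G/D_jG$ on the graph. We use the coordinates $(t,x')$, where $t=\varphi(x')-y_j$, so that $d\mu=\varrho\,dt\,d\mu'$ with $\varrho=\varrho(y_j)$ a Gaussian density.

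Let $\zeta$ be a Lipschitz cutoff function supported in this chart and equal to $1$ near the given point. For $t>0$ set
$$w(t,x')=\zeta\varrho\,DU,\qquad J=\la w',D'\varphi\ra-w_j ,$$
extended by $0$ outside the chart. By the chain rule on finite dimensional slices, $w$, $\partial_tw$, $D'w$, $J$ and $\partial_tJ$ belong to $L^p(dt\,d\mu')$. In particular $w$ and $J$ have traces at $t=0$. From now on $D'$ is taken at fixed $t$.

\medskip
\noindent{\em First step: $A^{1/2}w'\in L^p(dt\,d\mu')$.}
Let $\Phi(t,x')$ be a smooth bounded cylindrical function that vanishes for $t$ small or negative. Taking $\zeta\Phi$ in \eqref{weak}, we get
$$\iint\big(\la w',D'\Phi\ra+J\,\partial_t\Phi\big)\,dt\,d\mu'=\iint k\,\Phi\,dt\,d\mu',$$
where $k=\varrho(\zeta(1-\lambda U)-\la DU,D\zeta\ra)\in L^p$. Let $\E_n'$ be the conditional expectation with respect to $\mu'$, given the variables with index at most $n$. The field $w^n=P_n\E_n'w'$ then satisfies
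$$\dv'w^n=-\E_n'(k+\partial_tJ),\qquad|D'w^n|\le\E_n'|D'w'| .$$
We apply the second inequality in \eqref{whole} for a.e.\ $t$, integrate its $p$-th power in $t$, and let $n\to\infty$. This proves the claim.

\medskip
\noindent{\em Second step: the trace of $w$ is normal, and it is nonzero in some chart.}
The function $U$ is absolutely continuous on almost every line parallel to $e_j$, so its trace at $t=0$ vanishes. For $h\ne j$, its derivative with respect to $y_h$ at fixed $t$ is $D_hU+D_h\varphi\,D_jU$. This function has a $t$-derivative in $L^p$, so it is continuous up to $t=0$ with values in $L^p$ of the chart. Since differentiation is a closed operator, its trace vanishes too. Thus
\begin{equation}\label{normal}
w'(0,\cdot)=-w_j(0,\cdot)D'\varphi,\qquad J(0,\cdot)=-w_j(0,\cdot)(1+|D'\varphi|^2).
\end{equation}

Assume by contradiction that $w_j(0,\cdot)=0$ a.e.\ in every chart. Let $\Phi\in W^{1,2}(X)$ be bounded and vanish outside the set $\{\zeta=1\}$ of a chart. We take $\Phi\min\{1,t_+/\tau\}$ in \eqref{weak}. The term $\tau^{-1}\int_0^\tau\!\int J\Phi\,d\mu'dt$ tends to $0$ as $\tau\to0$, because $J(0,\cdot)=0$. Hence \eqref{weak} holds for $\Phi$. It also holds if $\Phi$ vanishes outside $\O$ or in $\O$. By the cutoff functions $\chi_i$ and finite partitions of unity, it holds for every $\Phi\in W^{1,2}(X)$. This means that $U=\int_0^\infty e^{-\lambda t}e^{tL}1_\O\,dt$, where $e^{tL}$ is the Ornstein--Uhlenbeck semigroup in the whole space. This semigroup preserves positivity, and
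$$\lim_{t\to\infty}\int_{X\setminus\O}e^{tL}1_\O\,d\mu=\mu(\O)\,\mu(X\setminus\O)>0 .$$
So $U$ does not vanish outside $\O$, a contradiction.

\medskip
\noindent{\em Third step: conclusion.}
Since $\|A^{1/2}E_t\|\le1/t$, for a.e.\ $x'$ and a.e.\ $t\in(0,1)$ we have
$$|A^{1/2}E_tw'(0,x')|\le|A^{1/2}w'(t,x')|+\frac1t\int_0^t|\partial_tw'(\tau,x')|\,d\tau .$$
By the first step and Hardy's inequality, the right hand side belongs to $L^p(0,1)$ for a.e.\ $x'$. Where $w_j(0,x')\ne0$, \eqref{normal} shows that $w'(0,x')$ is a nonzero multiple of $B(\nabla G(z))'$, where $z$ is the boundary point $(0,x')$. Since $A^{1/2}B=Q^{1/2-\alpha}$, we get $q(\nabla G(z))<\infty$.
\end{proof}

\begin{Theorem}\label{Th:balls}
Let $0\le\alpha\le1$ and $1<p<\infty$, and let $\O=B(x^0,r)$ with $x^0\in X$ and $r>0$. The following are equivalent.
\begin{itemize}
\item[(i)] Maximal $L^p$ regularity holds in $\O$.
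\item[(ii)] For some $\lambda>0$, the solution of \eqref{Dir} with $F\equiv1$ belongs to $W^{2,p}(\O)$.
\item[(iii)] $\mu(x^0+Y)>0$.
\item[(iv)] $\kappa\in L^p(0,1)$ and $q(x^0)<\infty$.
\end{itemize}
\end{Theorem}
\begin{proof}
We have $\nabla G(x)=2(x-x^0)$. So (iv) implies \eqref{cond}, and hence (i) by Theorem \ref{Th:main}. Clearly (i) implies (ii). Since $e_j\in Y$, Proposition \ref{Pr:nec} shows that (ii) implies (iii).

Assume (iii). A measurable affine subspace has Gaussian measure $0$ or $1$ (\cite[Thm.~2.5.5]{Bo}). By symmetry, both $x^0+Y$ and $-x^0+Y$ have measure $1$. They intersect, so $x^0\in Y$ and $\mu(Y)=1$. By Fernique's theorem, an a.e.\ finite measurable seminorm has finite moments of all orders (\cite[Thm.~2.8.5]{Bo}). By Fubini's theorem and the equivalence of Gaussian moments,
$$\int_0^1\kappa(t)^p\,dt=\int_0^1\Big(\int_X\|Q^{1/2-\alpha}E_tx\|^2\,d\mu\Big)^{p/2}dt\le C_0\int_Xq^p\,d\mu<\infty .\qedhere$$
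\end{proof}

\section{Examples}

\noindent{\em 1. The operator of the Malliavin calculus.}
Let $\alpha=0$, or more generally $\alpha\le1/2$. Every set satisfying Hypothesis \ref{Hyp} has maximal $L^p$ regularity for all $1<p<\infty$. This applies to every ball, and to every ellipsoid $\{\la\Theta(x-x^0),x-x^0\ra<r^2\}$, where $\Theta$ is diagonal, positive, bounded and boundedly invertible. Thus the restriction on the radius in \cite{DL2} can be removed, although the curvature condition used there fails for large balls.

\medskip
\noindent{\em 2. The case $p=2$.}
Integrating \eqref{q} term by term we find
$$q(x)=\|Q^{1/2-3\alpha/4}x\|,\qquad\int_0^1\kappa(t)^2\,dt=\Tr Q^{2-3\alpha/2}.$$
So the solution in a centered ball belongs to $W^{2,2}$ for every $F\in L^2$ if and only if $\Tr Q^{2-3\alpha/2}<\infty$. If $\alpha\le2/3$, regularity holds for every $Q$ and every center. If $\alpha>2/3$, it fails for some $Q$.

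\medskip
\noindent{\em 3. Equations driven by white noise.}
Let $\alpha=1$. Then $\kappa(t)^2$ is the number of eigenvalues $\lambda_k\ge t^2$, so that
$$\int_0^1\kappa(t)^p\,dt=\sum_{k\ge1}\big(k^{p/2}-(k-1)^{p/2}\big)\lambda_k^{1/2}.$$
A centered ball has maximal $L^p$ regularity if and only if $\sum_kk^{p/2-1}\lambda_k^{1/2}<\infty$.

Consider $dX_t=-\frac12(-\Delta)^\gamma X_t\,dt+dW_t$, where $\Delta$ is the Dirichlet Laplacian in a bounded smooth domain of $\R^d$ and $2\gamma>d$. By Weyl's law $\lambda_k\simeq k^{-2\gamma/d}$, and the condition becomes
$$p<2\gamma/d .$$
For the stochastic heat equation on an interval the critical exponent is $2$, and it is excluded. For $F\equiv1$, the function $1-\lambda U$ is the Laplace transform of the exit time from the closed ball \cite{DL1}. Its Hessian belongs to $L^p$ for every $p<2$, but not to $L^2$. This is in contrast with the Neumann problem in the same ball, where $W^{2,2}$ regularity holds \cite{BDT,DL3}.

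\medskip
\noindent{\em 4. Level sets of integral functionals.}
For $\alpha=1$, the second condition in \eqref{cond} follows from Hypothesis \ref{Hyp} as soon as $b\in Y$. Indeed, applying \eqref{growth} at $E_tx$ we get
$$\|Q^{-1/2}E_t(\nabla G(x)-b)\|\le K\big(1+\|Q^{-1/2}E_tx\|+t^{-1}\|x-E_tx\|\big).$$
Moreover $t^{-1}\|x-E_tx\|\le\sum_{j\ge0}2^{-j}\|Q^{-1/2}E_{2^{-j-1}t}\,x\|$, and the $L^p(0,1)$ norm of this sum is at most $C_0q(x)$.

Let now $X=L^2(0,1)$, and let $Q^{-1}$ be the operator $-d^2/d\xi^2$ with Dirichlet conditions, so that $H=H^1_0(0,1)$ and $\mu$ is the law of the Brownian bridge. Let $g\in C^2(\R)$ satisfy $0<\inf g''\le\sup g''<\infty$, let $r>\min g$, and set
$$G(x)=\int_0^1g(x(\xi))\,d\xi-r .$$
The set $\O$ is bounded, and $\nabla G(x)=g'\circ x$ is Lipschitz continuous. By convexity, $\|\nabla G\|$ is bounded away from $0$ on $\partial\O$. Condition \eqref{growth} holds with $b$ equal to the constant function $g'(0)$. Since $b_k^2\le C\lambda_k$, we have $b\in Y$ for $p<2$. By Theorem \ref{Th:main}, maximal $L^p$ regularity for $\mathcal L_1$ holds in $\O$ for every $p\in(1,2)$.

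It fails for $p\ge2$. Otherwise the solution with $F\equiv1$ would belong to $W^{2,2}(\O)$. For $p=2$ we have $Y=D(Q^{-1/4})\subset H^{1/2}(0,1)$. If $g'\circ z\in H^{1/2}(0,1)$, then $z\in H^{1/2}(0,1)$, because $g'$ has a Lipschitz inverse. Proposition \ref{Pr:nec} would then give $\mu(H^{1/2}(0,1))>0$, whereas the Brownian bridge almost surely does not belong to this space.

\end{document}
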